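\documentclass[a4paper,11pt,leqno]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{lemma}[defi]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\mc}{\mathcal}
\newcommand{\veps}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bt}{\beta}
\newcommand{\g}{\gamma}
\newcommand{\pa}{\partial}
\newcommand{\brho}{\bar\rho}
\newcommand{\ba}{\bar a}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Global existence and scattering of Alfv\'en waves\\
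for the non-homogeneous ideal MHD system}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize
We study the ideal incompressible MHD system with variable density on $\R\times\T^{d-1}$, $d\geq2$, near a
uniform magnetic field directed along the axis. The density is constant near each end of the cylinder, and its
variations in between may be arbitrarily large. First, we prove that small localised perturbations give rise to
global solutions, which scatter exponentially fast to free Alfv\'en waves, provided the linearised problem has no
trapped mode. This condition is also necessary for the decay. Second, we show that it holds for monotone layers and
for generic densities, although not for all densities. Consequently, for an open and dense set of densities, a
strong enough magnetic field prevents blow-up. This extends to non-homogeneous fluids the theorem of Bardos, Sulem
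and Sulem. The proof rests on density-weighted Els\"asser variables, formed after differentiating the equations.
}

\paragraph*{\small 2020 Mathematics Subject Classification:}{\footnotesize 35Q35 (primary); 76W05, 35B40, 76E25 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize non-homogeneous ideal MHD; Els\"asser variables; Alfv\'en waves; global existence; trapped modes.}


\section{Introduction}

A perfectly conducting fluid crossed by a strong magnetic field $B$ behaves like a bundle of stretched strings.
Disturbances escape along the field lines as Alfv\'en waves, and this may prevent the formation of singularities.
The waves travel at speed $|B|/\sqrt\rho$, where $\rho$ is the density. In a non-homogeneous fluid, therefore:
\begin{enumerate}[(i)]
\item variations of $\rho$ along the field reflect the waves;
\item variations of $\rho$ across the field shear the wave fronts and create small scales.
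\end{enumerate}
Both effects are basic in solar physics, see \cite{HO} and \cite{HP}.

This article deals with the \emph{non-homogeneous incompressible ideal MHD system}
\begin{equation}\label{eq:MHD}
\begin{cases}
\pa_t\rho+u\cdot\nabla\rho=0\\[0.5ex]
\rho\,(\pa_tu+u\cdot\nabla u)+\nabla p=B\cdot\nabla B\\[0.5ex]
\pa_tB+u\cdot\nabla B=B\cdot\nabla u\\[0.5ex]
\Div u=\Div B=0\,,
\end{cases}
\end{equation}
set in the cylinder $\Omega=\R\times\T^{d-1}$, with $d\geq2$ and $\T=\R/\mathbb Z$. Here $u$ is the velocity and $p$ is the
sum of the hydrodynamic and magnetic pressures.

For any density $\rho$ and any $M>0$, the triplet $(\rho,0,Me_1)$ is a steady state. Does a localised perturbation of
it generate a global smooth solution when $M$ is large? For constant $\rho$ this is a classical theorem. For
non-constant $\rho$ the question was, to our knowledge, open, even for small variations. We answer it positively
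for an open and dense set of densities which are constant near each end of $\Omega$, with no restriction on the size
of their variations. Subsection \ref{ss:i_els} describes the nonlinear part of the problem, and Subsection
\ref{ss:i_trap} the linear one.

\subsection{Remarks concerning the non-homogeneous ideal MHD}\label{ss:i_els}

\subsubsection{Previous global existence results}

When $\rho\equiv1$, global existence near a uniform field in the whole space is due to Bardos, Sulem and Sulem
\cite{BSS}. It was revisited, and made uniform with respect to a small dissipation, by He, Xu and Yu \cite{HXY},
Cai and Lei \cite{CL} and Wei and Zhang \cite{WZ}. See also \cite{CL2} for current-vortex sheets and \cite{JRZ} for
recent work on large fields. All these results concern constant densities.

For variable densities, local well-posedness of the ideal system is known, see Zhou and Fan \cite{ZF}. The global
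results we are aware of, such as \cite{AP} and \cite{AGZ}, rely on dissipation. Cobb and Fanelli \cite{CF} introduced
a quasi-homogeneous ideal system, in which density fluctuations act only through a term of order zero, and proved
its local well-posedness in critical Besov spaces. On the physical side, a magnetic field crossing a density
interface is known to suppress the Richtmyer--Meshkov instability. This was observed numerically in \cite{Sam} and
explained, for the linearisation of \eqref{eq:MHD}, in \cite{WPS}.

\subsubsection{The Els\"asser variables}

Our starting point is the idea on which the well-posedness theory of \cite{CF} is built. In Els\"asser variables,
ideal MHD becomes a pair of transport equations, each unknown being carried by the other, and the pressure gradient
is no rougher than the unknowns. For \eqref{eq:MHD}, write
\begin{equation}\label{eq:def-ab}
B=e_1+b\,,\qquad a=\rho^{-1/2}\,,\qquad \al=u+ab\,,\qquad\bt=u-ab\,.
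\end{equation}
These density-weighted variables are familiar to physicists \cite{HO}. They solve
\begin{equation}\label{eq:els}
\begin{cases}
\pa_t\al+(\bt-ae_1)\cdot\nabla\al=-a\,(B\cdot\nabla a)\,b-a^2\nabla p\\[0.5ex]
\pa_t\bt+(\al+ae_1)\cdot\nabla\bt=-a\,(B\cdot\nabla a)\,b-a^2\nabla p\,.
\end{cases}
\end{equation}
Thus $\al$ travels to the left and $\bt$ to the right. Where $\rho$ is constant, every nonlinear term couples $\al$
with $\bt$, and the separation of the two waves is the mechanism exploited in \cite{BSS}.

Three difficulties appear where $\rho$ varies. The right-hand side of \eqref{eq:els} loses a derivative on $\rho$. It
contains a \emph{linear} reflection term, which is not small. Finally, the pressure has a linear part too, which
couples different field lines. We remove the first difficulty by differentiating \eqref{eq:MHD} before forming the
Els\"asser variables. For the other two, we build a weighted energy which is dissipated up to a compact error.

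\subsection{Reflection and trapping of Alfv\'en waves}\label{ss:i_trap}

On a single string, reflection cannot confine a wave. With the pressure it can: some densities carry a
time-periodic, finite energy solution of the linearised system, which we call a \emph{trapped mode}. We prove that
trapped modes are the only obstruction to exponential nonlinear scattering. They are absent for monotone layers of
any shape and contrast, and for generic densities.

Several tools are borrowed. The weights we use across the layer are a form of the multiplier known for strings of
variable density \cite{CZ}. Combining a high-order damping estimate with low-order linear decay is a strategy from
the stability theory of shock profiles \cite{MZ}. Deducing local decay from the absence of eigenvalues is classical
in scattering theory \cite{RS}, and a related argument is used for the low Mach number limit in \cite{MS}.

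Our results have limits. We work in a cylinder, with exponentially localised data, and we treat neither the whole
space nor discontinuous densities. For the exceptional densities we obtain a lifespan independent of the field
strength, and global existence remains open.

\subsection{Overview of the paper}

Section \ref{s:global} contains the statement and proof of the global existence theorem. Section \ref{s:modes} studies
trapped modes and does not depend on Section \ref{s:global}. Standard tools are gathered in an appendix.

\paragraph{Notations and conventions.}
We write $x=(x_1,x')$, and $\langle f\rangle(x_1)$ for the mean of $f$ over $\T^{d-1}$. If $v\in L^2(\Omega)$ is
divergence-free, then $\langle v_1\rangle$ is constant, hence zero. The Leray projector is $\P$. Norms are taken on
$\Omega$ unless otherwise specified. For a multi-index $k$, we set $[\pa^k,f]g=\pa^k(fg)-f\pa^kg$.

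We fix an integer $s>1+d/2$, an exponent $\g\in\,]0,2\pi[\,$, and positive numbers $L,\rho_+,\rho_-$. We put
$a_\pm=\rho_\pm^{-1/2}$. The set of positive smooth functions equal to $\rho_\pm$ for $\pm x_1\geq L$, with the
$C^\infty$ topology, is denoted by $\mc D$.


\section{Global well-posedness of the non-homogeneous ideal MHD system}\label{s:global}

\subsection{Statement of the results}

\begin{defi}\label{d:trap}
A \emph{trapped mode} of $\brho\in\mc D$, with frequency $\omega>0$, is a non-zero real divergence-free field
$\eta\in L^2(\Omega)$ such that
\begin{equation}\label{eq:trap}
\pa_1^2\eta+\omega^2\,\P(\brho\,\eta)=0\,.
\end{equation}
We say that $\brho$ is \emph{non-trapping} if it has no trapped mode.
\end{defi}

We consider data $(\rho_0,u_0,e_1+b_0)$ such that $u_0,b_0$ are divergence-free, $\rho_0-\brho$ is supported in
$\{|x_1|\leq L\}$, and
\begin{equation}\label{eq:data}
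\veps+\|\rho_0-\brho\|_{H^s}\leq\veps_0\,,\qquad\text{where}\qquad
\veps:=\big\|\cosh(\g x_1)\,(u_0,b_0)\big\|_{H^s}\,.
\end{equation}

\begin{thm}\label{th:main}
Let $\brho\in\mc D$ be non-trapping. There exist $\veps_0,\delta,C>0$ such that, for all data as above, system
\eqref{eq:MHD} has a unique global solution with $(\rho-\brho,u,b)\in C^0(\R_+;H^s)$. For all $t\geq0$, it satisfies
\begin{gather}
\|(u,b)(t)\|_{H^s}\leq C\veps\,,\qquad \|\rho(t)-\brho\|_{H^s}\leq\|\rho_0-\brho\|_{H^s}+C\veps\,,\label{eq:bound}\\
\big\|e^{\g x_1}\al(t)\big\|_{H^s}+\big\|e^{-\g x_1}\bt(t)\big\|_{H^s}\leq C\veps\,e^{-\delta t}\,.\label{eq:decay}
\end{gather}
Moreover, there are profiles $\rho_\infty,\al_\infty,\bt_\infty$ such that the three differences
\[
\rho(t)-\rho_\infty\,,\qquad \al(t)-\al_\infty(\,\cdot+a_-te_1)\,,\qquad \bt(t)-\bt_\infty(\,\cdot-a_+te_1)
\]
are bounded by $C\veps e^{-\delta t}$ in $H^{s-1}$.

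Conversely, if $\brho$ has a trapped mode, then \eqref{eq:decay} fails for every choice of $\veps_0,\delta,C$.
\end{thm}

A weaker statement holds without any assumption on the modes.

\begin{prop}\label{p:lifespan}
For every $\brho\in\mc D$, there exist $\veps_0,c>0$ such that, for all data as above, the lifespan of the solution
is at least $c/\veps$.
\end{prop}

Together with Theorem \ref{th:modes} below, these results answer the question raised in the introduction.

\begin{cor}\label{c:strong}
For every $\rho_0\in\mc D$ there is a constant $C(\rho_0)$ with the following property. Let $u_0,b_0$ be
divergence-free, of arbitrary size, and let
\[
M\geq C(\rho_0)\,\big\|\cosh(\g x_1)\,(u_0,b_0)\big\|_{H^s}\,.
\]
Then the solution with datum $(\rho_0,u_0,Me_1+b_0)$ exists on a time interval independent of $M$. It is global if
$\rho_0$ belongs to a certain open and dense subset of $\mc D$, which contains all non-trapping densities.
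\end{cor}

\begin{rmk}
Theorem \ref{th:main} applies to $\brho=r\big(x_1-f(x')\big)$, for any smooth $f$ and any smooth monotone $r>0$ which
is constant outside an interval (see Theorem \ref{th:modes}). By \eqref{eq:decay}, such a layer moves by $O(\veps)$ in
total. This is a nonlinear version, for smooth layers, of the stabilisation found in \cite{Sam} and \cite{WPS}.
\end{rmk}

\begin{rmk}
The density must not depend on $x'$ at infinity. If $d\geq3$ and $\rho=\rho(x_2)$ is not constant, then
$u=F\big(x_1+a(x_2)t\big)e_3$ and $b=u/a$ give an exact solution for which $\|\pa_2u\|_{L^2}$ grows linearly.
\end{rmk}

\subsection{Passing to the Els\"asser formulation}

Fix $\brho\in\mc D$ and set $\ba=\brho^{-1/2}$. Consider the local solution given by Proposition \ref{p:local}. Until
Subsection \ref{ss:end}, we work on a time interval on which
\begin{equation}\label{eq:boot}
A(t):=\big\|(\rho-\brho,u,b)(t)\big\|_{H^s}\leq\veps_1\qquad\text{and}\qquad
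\rho(t)=\rho_\pm\ \text{ for }\ \pm x_1\geq L+1\,.
\end{equation}
Here $\veps_1\leq1$ will be chosen small, in particular so that $\rho\geq\frac12\inf\brho$. Implicit constants depend
only on $(d,s,\g,\brho)$. We let
\[
Z=(u,b)\,,\qquad \Sigma=\{|x_1|<L+2\}\,,\qquad
I=\big\|e^{\g x_1}\al\big\|_{H^s}+\big\|e^{-\g x_1}\bt\big\|_{H^s}\,.
\]
The quantity $I$ measures the waves which lie in $\Sigma$ or travel towards it. It controls the $H^s$ norm of $Z$ on
every bounded slab, and $I(0)\lesssim\veps$.

We need the weights
\[
w_n=\frac{\cosh(\g x_1)}{1+n^{-1}\cosh(\g x_1)}\,,\qquad 1\leq n\leq\infty\,.
\]
They increase with $n$, are bounded for finite $n$, and satisfy $w_n\geq1/2$, $|w_n'|\leq\g w_n$ and
$|w_n^{(j)}|\lesssim w_n$, uniformly in $n$. Quadratic terms will be estimated by
\[
Q_n:=A\,\|Z\|_{H^s(\Sigma)}+\sum_{\substack{|i|,|j|\leq s\\|i|+|j|\leq s+1}}
\big\|w_n\,|\pa^i\al|\,|\pa^j\bt|\big\|_{L^2}\,.
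\]
The product rule \eqref{eq:prod} gives
\begin{equation}\label{eq:null}
Q_n\lesssim A\,\|w_nZ\|_{H^s}\qquad\text{and}\qquad Q_\infty\lesssim A\,I\,.
\end{equation}
For the second bound, write $2w_\infty=e^{\g x_1}+e^{-\g x_1}$, and put the first exponential on $\al$ and the second
on $\bt$.

We begin with the pressure. Its linear part only sees the magnetic field inside $\Sigma$.

\begin{lemma}\label{l:pressure}
For $1\leq m\leq s$ and $1\leq n\leq\infty$, one has
$\;\|w_n\nabla p\|_{H^m}\lesssim\|b\|_{H^m(\Sigma)}+Q_n$.
\end{lemma}

\begin{proof}
By Fatou's lemma we may assume that $n$ is finite. We write $w=w_n$. The momentum equation reads
\begin{equation}\label{eq:mom}
\pa_tu+a^2\nabla p=a^2\pa_1b+N\,,\qquad N=a^2\,b\cdot\nabla b-u\cdot\nabla u\,.
\end{equation}
Its divergence is
\[
\Delta p=g:=\rho\,\nabla(a^2)\cdot\big(B\cdot\nabla b-\nabla p\big)+\rho\,r\,,\qquad
r=a^2\tr(\nabla b\,\nabla b)-\tr(\nabla u\,\nabla u)\,.
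\]
Outside $\Sigma$, we have $N=-\frac12(\al\cdot\nabla\bt+\bt\cdot\nabla\al)$ and $r=-\tr(\nabla\al\,\nabla\bt)$. Therefore
$\|wN\|_{L^2}+\|wr\|_{H^{s-1}}\lesssim Q_n$.

Split $b=b^0+\mc C_+b+\mc C_-b$ by means of the divergence-free cut-offs \eqref{eq:cut}, with $R=L+1$. Since $a$ is
constant on the support of $\mc C_\pm b$, the fields $a^2\pa_1\mc C_\pm b$ are divergence-free, and so is $\pa_tu$.
Testing \eqref{eq:mom} against $\nabla p$, we get
\begin{equation}\label{eq:pL2}
\|\nabla p\|_{L^2}\lesssim\|\pa_1b^0\|_{L^2}+\|N\|_{L^2}\lesssim\|b\|_{H^1(\Sigma)}+Q_n\,.
\end{equation}

Next, $\tilde p=p-\langle p\rangle$ belongs to $H^1$ and satisfies
\[
\int|\nabla(w\tilde p)|^2-\int|w'\tilde p|^2=-\int w^2g\,\tilde p\,.
\]
As $\g<2\pi$, the Poincar\'e inequality on $\T^{d-1}$ yields $\|w\tilde p\|_{H^1}\lesssim\|wg\|_{L^2}$. Elliptic
regularity applied to $w\tilde p$ then gives $\|w\tilde p\|_{H^{m+1}}\lesssim\|wg\|_{H^{m-1}}$.

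The mean satisfies $\pa_1^2\langle p\rangle=\langle g\rangle$. Also, averaging the first component of \eqref{eq:mom}
shows that $a_\pm^2\,\pa_1\langle p\rangle=\langle N_1\rangle$ outside $\Sigma$. Altogether,
\begin{align*}
\|w\nabla p\|_{H^m}&\lesssim\|wg\|_{H^{m-1}}+\|\nabla p\|_{L^2}+\|wN\|_{L^2}\\
&\lesssim\|b\|_{H^m(\Sigma)}+\|\nabla p\|_{H^{m-1}}+Q_n\,,
\end{align*}
where we used \eqref{eq:prod} and the fact that $\nabla a$ is supported in $\Sigma$. We conclude by induction on $m$,
starting from \eqref{eq:pL2}.
\end{proof}

For $|k|\leq s$, we define the \emph{Els\"asser variables of order $k$} and their transport fields by
\[
\al_k=\pa^ku+a\,\pa^kb\,,\qquad\bt_k=\pa^ku-a\,\pa^kb\,,\qquad V^\pm=u\mp aB\,.
\]
They coincide with $\pa^k\al$ and $\pa^k\bt$ outside $\Sigma$. Inside $\Sigma$, the quantity $|\al_k|+|\bt_k|$ is
comparable to $|\pa^kZ|$. Hence
\begin{equation}\label{eq:equiv}
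I^2\approx\sum_{|k|\leq s}\int\Big(e^{2\g x_1}|\al_k|^2+e^{-2\g x_1}|\bt_k|^2\Big)\,.
\end{equation}
Note also that $V^\pm=\mp\ba e_1+O(A)$ in $W^{1,\infty}$.

\begin{lemma}\label{l:diag}
For $|k|\leq s$, one has
\begin{equation}\label{eq:diag}
\begin{cases}
(\pa_t+V^+\!\cdot\nabla)\al_k=\big(k_1-\frac12\big)\,\pa_1\ba\,(\al_k-\bt_k)+T_k-a^2\nabla\pa^kp+R_k^+\\[1ex]
(\pa_t+V^-\!\cdot\nabla)\bt_k=\big(k_1-\frac12\big)\,\pa_1\ba\,(\al_k-\bt_k)+T_k-a^2\nabla\pa^kp+R_k^-\,,
\end{cases}
\end{equation}
where $T_k=\sum_{j\geq2}k_j\,\pa_j(\ba^2)\,\pa^{k-e_j+e_1}b$ and, for $1\leq n\leq\infty$,
\[
\|w_nR_k^\pm\|_{L^2}\lesssim\|Z\|_{H^{s-1}(\Sigma)}+Q_n\,.
\]
\end{lemma}

\begin{proof}
Apply $\pa^k$ to \eqref{eq:mom} and to the equation for $b$, and add $\pm a$ times the second result to the first.
Since $(\pa_t+u\cdot\nabla)a=0$, the left-hand sides of \eqref{eq:diag} are equal to
\[
-a\,(B\cdot\nabla a)\,\pa^kb+[\pa^k,a^2]\pa_1b-a^2\nabla\pa^kp-[\pa^k,a^2]\nabla p+N_k^\pm\,,
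\]
with
\[
N_k^\pm=-[\pa^k,u]\cdot\nabla u+[\pa^k,a^2b]\cdot\nabla b\mp a\Big([\pa^k,u]\cdot\nabla b-[\pa^k,b]\cdot\nabla u\Big)\,.
\]
Outside $\Sigma$, one has $N_k^+=-[\pa^k,\bt]\cdot\nabla\al$ and $N_k^-=-[\pa^k,\al]\cdot\nabla\bt$. Using
\eqref{eq:comm} inside $\Sigma$, we find $\|w_nN_k^\pm\|_{L^2}\lesssim Q_n$.

The remaining error terms are supported in $\Sigma$. The commutator $[\pa^k,a^2]\nabla p$ is controlled by
\eqref{eq:comm} and Lemma \ref{l:pressure} with $m=s-1$. In the first two terms, replacing $a$ by $\ba$ and $B$ by
$e_1$ costs $O(A\|Z\|_{H^s(\Sigma)})$ in $L^2$. By the Leibniz rule,
\[
-\ba\,\pa_1\ba\,\pa^kb+[\pa^k,\ba^2]\pa_1b=(2k_1-1)\,\ba\,\pa_1\ba\,\pa^kb+T_k+O\big(\|b\|_{H^{s-1}(\Sigma)}\big)
\]
in $L^2$. It remains to write $2\ba\,\pa^kb=\al_k-\bt_k+2(\ba-a)\pa^kb$.
\end{proof}

Equations \eqref{eq:diag} are transport equations with Lipschitz coefficients and $L^2$ sources. The energy
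identities used below are therefore justified by Friedrichs' commutator lemma. As a first application, we check that
$I$ is finite. For finite $n$, the quantity
\[
F_n=\sum_{|k|\leq s}\int w_n^2\big(|\al_k|^2+|\bt_k|^2\big)\approx\|w_nZ\|_{H^s}^2
\]
satisfies $F_n'\lesssim F_n$, by the two lemmas and \eqref{eq:null}. Letting $n\to\infty$, we see that $w_\infty Z$ is
bounded in $H^s$ on bounded time intervals. From now on we take $n=\infty$, so that $Q_n\lesssim AI$.

\subsection{\textsl{A priori} estimates for the Els\"asser variables}

The next proposition is the main estimate of the paper. It holds for every $\brho\in\mc D$.

\begin{prop}\label{p:damp}
If $\veps_1$ is small enough, there are a functional $\mc E\approx I^2$ and constants $c,C>0$ such that
\begin{equation}\label{eq:damp}
\frac{\rm d}{{\rm d}t}\mc E+c\,\mc E\leq C\,\|Z\|_{H^{-1}(\Sigma)}^2\,.
\end{equation}
\end{prop}

\begin{proof}
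Let $K=1+4s\|\pa_1\log\ba\|_{L^\infty}$. On $[-L,L]$, define
\[
\varphi_\pm=1\pm h\,,\qquad h(x_1)=\tfrac12\,e^{K(x_1-L)}\,.
\]
Extend $\varphi_\pm$ to smooth positive functions on $\R$, with $\pm\varphi_\pm'>0$, which are constant multiples of
$e^{\pm2\g x_1}$ near each end. Then $\pm\varphi_\pm'\approx\varphi_\pm\approx e^{\pm2\g x_1}$. We set
\[
\theta_k^\pm=\ba^{\,2k_1-2}\,\varphi_\pm\,,\qquad E_k=\int\Big(\theta_k^+|\al_k|^2+\theta_k^-|\bt_k|^2\Big)\,,\qquad
\ell=\|Z\|_{H^{s-1}(\Sigma)}\,,
\]
and compute the contribution to $E_k'$ of each term in \eqref{eq:diag}.

The transport terms give $\int\Div(\theta_k^+V^+)|\al_k|^2+\Div(\theta_k^-V^-)|\bt_k|^2$, which is equal to
\[
-\int\pa_1\big(\ba^{\,2k_1-1}\varphi_+\big)|\al_k|^2+\int\pa_1\big(\ba^{\,2k_1-1}\varphi_-\big)|\bt_k|^2+O(AI^2)\,.
\]
The reflection terms give
\[
(2k_1-1)\int\ba^{\,2k_1-2}\,\pa_1\ba\;\big(\varphi_+\al_k+\varphi_-\bt_k\big)\cdot(\al_k-\bt_k)\,.
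\]
The power of $\ba$ in $\theta_k^\pm$ was chosen so that the terms $\pa_1\ba\,|\al_k|^2$ and $\pa_1\ba\,|\bt_k|^2$ cancel in
the sum. Up to $O(AI^2)$, we are left with
\begin{equation}\label{eq:form}
-\int\ba^{\,2k_1-1}\Big(\varphi_+'|\al_k|^2-\varphi_-'|\bt_k|^2+\mu_k\,(\varphi_+-\varphi_-)\,\al_k\cdot\bt_k\Big)\,,
\end{equation}
where $\mu_k=(2k_1-1)\,\pa_1\log\ba$. This function vanishes for $|x_1|\geq L$. For $|x_1|\leq L$, we have
$|\mu_k|\leq K/2$, $\pm\varphi_\pm'=Kh$ and $\varphi_+-\varphi_-=2h$. So the cross term is at most half the sum of the other
two, and \eqref{eq:form} is bounded above by $-c_0E_k$, for some $c_0>0$.

We turn to the pressure. For $k\neq0$ we integrate by parts, using $\Div\al_k=\nabla a\cdot\pa^kb$:
\[
-\int a^2\theta_k^+\,\al_k\cdot\nabla\pa^kp=\int\pa^kp\,\Big(\nabla(a^2\theta_k^+)\cdot\al_k+a^2\theta_k^+\,\nabla a\cdot\pa^kb\Big)\,.
\]
This is $O\big(I\,\|w_\infty\nabla p\|_{H^{s-1}}\big)$. The same bound holds for $\bt_k$, and it is immediate for $k=0$.
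By Lemmas \ref{l:pressure} and \ref{l:diag}, the pressure and the remainders $R_k^\pm$ thus contribute
$O\big(I(\ell+AI)\big)$.

Finally, $T_k$ is supported in $\Sigma$, and only involves multi-indices $\tilde k$ with $|\tilde k|=|k|$ and
$\tilde k_1=k_1+1$. Summing over those, we obtain
\[
E_k'+c_0E_k\leq C\sum_{\tilde k}E_k^{1/2}E_{\tilde k}^{1/2}+C\,I\,(\ell+AI)\,.
\]
This system is triangular. Put $\mc E=\sum_{|k|\leq s}\lambda^{k_1}E_k$, which is comparable to $I^2$ by \eqref{eq:equiv}.
Since $\lambda^{k_1}E_k^{1/2}E_{\tilde k}^{1/2}\leq\lambda^{-1/2}\mc E$, we can fix $\lambda$ so large that
\[
\mc E'+\frac{c_0}{2}\,\mc E\leq C\,I\,\ell+C\,\veps_1\,I^2\,.
\]
By interpolation, $\ell\leq\kappa I+C_\kappa\|Z\|_{H^{-1}(\Sigma)}$ for every $\kappa>0$. Choosing $\kappa$ and $\veps_1$
small gives \eqref{eq:damp}.
\end{proof}

The outgoing waves and the density are controlled by the time integral of $I$.

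\begin{prop}\label{p:unweighted}
Let $J(t)=\int_0^tI$. Then
\[
\|Z(t)\|_{H^s}\leq C\big(\veps+J(t)\big)\,,\qquad\|\rho(t)-\brho\|_{H^s}\leq\|\rho_0-\brho\|_{H^s}+CJ(t)\,.
\]
Moreover, as long as $CJ(t)\leq1$, one has $\rho(t)=\rho_\pm$ for $\pm x_1\geq L+CJ(t)$.
\end{prop}

\begin{proof}
By Lemma \ref{l:pressure} with $m=s$ and Lemma \ref{l:diag}, the right-hand sides of \eqref{eq:diag} are $O(I)$ in
$L^2$. The functions $\Div V^\pm=\mp B\cdot\nabla a$ are bounded and supported in $\Sigma$. Hence
$F=\sum_k\int|\al_k|^2+|\bt_k|^2$ satisfies $F'\lesssim I\,F^{1/2}$, which proves the first bound.

The function $\sigma=\rho-\brho$ solves $\pa_t\sigma+u\cdot\nabla\sigma=-u\cdot\nabla\brho$, and both $\sigma$ and
$\nabla\brho$ are supported in $\Sigma$. So \eqref{eq:comm} gives
$\frac{\rm d}{{\rm d}t}\|\sigma\|_{H^s}\lesssim\|u\|_{H^s(\Sigma)}\lesssim I$. Lastly, the fluid particles issued from
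$\{x_1=\pm L\}$ have speed $O(I)$ while they remain in $\Sigma$.
\end{proof}

\subsection{Proof of the exponential decay}

To treat the right-hand side of \eqref{eq:damp}, we compare $Z$ with a solution of the linearised system
\begin{equation}\label{eq:lin}
\P(\brho\,\pa_tu)=\pa_1b\,,\qquad\pa_tb=\pa_1u\,.
\end{equation}
Let $\mc H$ be the space of pairs of divergence-free $L^2$ fields. The operator
$\mc M(u,b)=\big(\P(\brho u),b\big)$ is bounded, positive and invertible on $\mc H$, and $(u,b)\mapsto(\pa_1b,\pa_1u)$ is
skew-adjoint. So \eqref{eq:lin} reads $\pa_tZ=\mc AZ$, where $\mc A$ is skew-adjoint for the norm given by
$\int\brho|u|^2+|b|^2$.

The kernel of $\mc A$ is trivial. If $\mc AZ=i\omega Z$ with $\omega\neq0$ and $Z\neq0$, then $u\neq0$, and its real and
imaginary parts solve \eqref{eq:trap}. Therefore $\mc A$ \emph{has no eigenvalue when $\brho$ is non-trapping}.

The nonlinear solution satisfies $\pa_tZ=\mc AZ+\mc M^{-1}(\P G_1,G_2)$, with
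\[
G_1=b\cdot\nabla b-\rho\,u\cdot\nabla u-(\rho-\brho)\,\pa_tu\,,\qquad G_2=b\cdot\nabla u-u\cdot\nabla b\,.
\]
Outside $\Sigma$, these are linear combinations of $\al\cdot\nabla\bt$ and $\bt\cdot\nabla\al$. Inside, we have
$\|\pa_tu\|_{L^2(\Sigma)}\lesssim I$ by \eqref{eq:mom} and Lemma \ref{l:pressure}. Hence $\|(G_1,G_2)\|_{L^2}\lesssim AI$, and
Duhamel's formula yields
\begin{equation}\label{eq:duh}
\big\|Z(t_0+\tau)-e^{\tau\mc A}Z(t_0)\big\|_{L^2}\lesssim\int_{t_0}^{t_0+\tau}A\,I\dd t\,.
\end{equation}

\begin{prop}\label{p:decay}
Assume that $\brho$ is non-trapping. If $\veps_1$ is small enough, there are $\delta,C>0$ such that
$I(t)\leq C\veps e^{-\delta t}$, as long as \eqref{eq:boot} holds.
\end{prop}

\begin{proof}
Let $T\geq1$, to be fixed later, and assume that \eqref{eq:boot} holds up to time $t_0+T$. By \eqref{eq:damp} we have
$\mc E'\lesssim\mc E$, so $I\leq C_T\,I(t_0)$ on $[t_0,t_0+T]$.

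We first remove the waves which have already left $\Sigma$. Using the cut-offs \eqref{eq:cut} with $R=L+2$, set
\[
\al^{o}(\tau,x)=\big[\mc C_-(u+a_-b)(t_0)\big](x+a_-\tau e_1)\,,\qquad
\bt^{o}(\tau,x)=\big[\mc C_+(u-a_+b)(t_0)\big](x-a_+\tau e_1)\,,
\]
\[
Z^{o}=\Big(\frac{\al^o+\bt^o}{2}\,,\ \frac{\al^o}{2a_-}-\frac{\bt^o}{2a_+}\Big)\,.
\]
For $\tau\geq0$, the pair $Z^o$ vanishes in $\Sigma$ and solves \eqref{eq:lin}. Thus, with $Z^i=Z(t_0)-Z^o(0)$, we have
$e^{\tau\mc A}Z(t_0)=e^{\tau\mc A}Z^i$ in $\Sigma$. For $x_1\geq L+3$, the pair $Z^i$ involves only $\al(t_0)$, and for
$x_1\leq-L-3$ only $\bt(t_0)$. It follows that $\|w_\infty Z^i\|_{H^1}\lesssim I(t_0)$.

The set $\{W\in\mc H:\|w_\infty W\|_{H^1}\leq1\}$ is compact in $\mc H$, and the restriction map from $\mc H$ to
$H^{-1}(\Sigma)$ is compact. By Theorem \ref{th:rage}, there is a function $\vartheta$, independent of the solution and
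tending to $0$ at infinity, such that
\[
\int_0^T\big\|e^{\tau\mc A}Z^i\big\|_{H^{-1}(\Sigma)}^2\dd\tau\leq T\,\vartheta(T)\,\mc E(t_0)\,.
\]
We now integrate \eqref{eq:damp} over $[t_0,t_0+T]$ and use \eqref{eq:duh}. This gives
\[
\frac2T\int_{t_0+T/2}^{t_0+T}\mc E\dd t\leq\Big(\frac CT+C\,\vartheta(T)+C_T\,\veps_1^2\Big)\,\mc E(t_0)\,.
\]
Fix $T$ large, and then $\veps_1$ small, so that the factor in parentheses is at most $1/2$. Then
$\mc E(t_1)\leq\mc E(t_0)/2$ for some $t_1\in[t_0+T/2,\,t_0+T]$.

Starting from $t_0=0$, we obtain times $t_j\leq jT$ with $\mc E(t_j)\leq2^{-j}\mc E(0)$. Between these times, and on the
last incomplete interval, we use $\mc E'\lesssim\mc E$. The result follows, with $\delta=(\log2)/(2T)$.
\end{proof}

\subsection{End of the proof}\label{ss:end}

\paragraph{Global existence.}
Let $\brho$ be non-trapping. For small $\veps_0$, condition \eqref{eq:boot} holds near $t=0$. As long as it holds,
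Proposition \ref{p:decay} gives $J(t)\leq C\veps$. By Proposition \ref{p:unweighted}, we get $A(t)\leq C\veps_0$, and
$\rho(t)=\rho_\pm$ for $\pm x_1\geq L+C\veps_0$. If $\veps_0$ is small enough, this improves \eqref{eq:boot} strictly. So
\eqref{eq:boot} holds on the whole lifespan, which is infinite by Proposition \ref{p:local}. Estimates \eqref{eq:bound}
and \eqref{eq:decay} follow.

\paragraph{Scattering.}
By \eqref{eq:els},
\[
(\pa_t-a_-\pa_1)\al=(a-a_-)\,\pa_1\al-\bt\cdot\nabla\al-a\,(B\cdot\nabla a)\,b-a^2\nabla p\,.
\]
The right-hand side is $O(I)$ in $H^{s-1}$, by \eqref{eq:null}, Lemma \ref{l:pressure} and the fact that $a=a_-$ for
$x_1\leq-L-1$. Hence $\al(t,\,\cdot-a_-te_1)$ converges in $H^{s-1}$ at the stated rate. The same argument applies to
$\bt$, and to $\rho$, since $\pa_t\rho=-u\cdot\nabla\rho$ is also $O(I)$ in $H^{s-1}$.

\paragraph{Arbitrary densities.}
The energy $\int\rho|u|^2+|b|^2$ is conserved. For any $\brho\in\mc D$, inequality \eqref{eq:damp} thus gives
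$I\lesssim\veps$ as long as \eqref{eq:boot} holds. Then $J(t)\lesssim\veps t$, and Proposition \ref{p:unweighted}
propagates \eqref{eq:boot} up to time $c/\veps$. This proves Proposition \ref{p:lifespan}.

\paragraph{Necessity of the non-trapping condition.}
Let $\eta$ be a trapped mode. By Lemma \ref{l:modes}, $w_\infty\eta\in H^s$ and $\eta$ does not vanish identically in
$\Sigma$. Take $\rho_0=\brho$ and $Z(0)=(\kappa\eta,0)$, with $\kappa\to0$. The linear solution is
$\kappa\big(\cos(\omega t)\,\eta,\ \omega^{-1}\sin(\omega t)\,\pa_1\eta\big)$. By the previous paragraph, $A+I=O(\kappa)$ on
each bounded time interval. So \eqref{eq:duh} gives $u(2\pi j/\omega)=\kappa\eta+O_j(\kappa^2)$ in $L^2$, for every
integer $j\geq1$. Letting $\kappa\to0$ and then $j\to\infty$ contradicts \eqref{eq:decay}. Theorem \ref{th:main} is proved.

\paragraph{Strong fields.}
If $(\rho,u,B,p)$ solves \eqref{eq:MHD}, so does $(\rho,Mu,MB,M^2p)(Mt,x)$. The datum of Corollary \ref{c:strong}
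corresponds in this way to $(\rho_0,u_0/M,e_1+b_0/M)$. The first claim is then Proposition \ref{p:lifespan} with
$\brho=\rho_0$. For the second, apply Theorem \ref{th:main} on the union of the open sets
\[
\big\{\rho_0\in\mc D:\ \|\rho_0-\brho\|_{H^s}<\veps_0(\brho)/2\big\}
\]
over all non-trapping $\brho$. This union is dense by Theorem \ref{th:modes}.


\section{Trapped modes}\label{s:modes}

\subsection{Statement of the result}

\begin{thm}\label{th:modes}
\begin{enumerate}[(i)]
\item If $\rho\in\mc D$ satisfies $|\nabla\rho|\leq\Lambda\,\pa_1\rho$ for some $\Lambda\in\R$, of either sign, then $\rho$
is non-trapping.
\item The non-trapping densities form a dense $G_\delta$ subset of $\mc D$.
\item For suitable values of $L$ and $\rho_+=\rho_-$, the set $\mc D$ contains a density which has a trapped mode.
\end{enumerate}
\end{thm}

\subsection{Preliminaries}

Let $\eta$ be a trapped mode of $\rho\in\mc D$, and set $\zeta_{ij}=\pa_i\eta_j-\pa_j\eta_i$. The curl of \eqref{eq:trap} is
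an ordinary differential equation on each field line:
\begin{equation}\label{eq:ode}
\pa_1^2\zeta_{ij}+\omega^2\rho\,\zeta_{ij}=-\omega^2\big(\pa_i\rho\;\eta_j-\pa_j\rho\;\eta_i\big)\,.
\end{equation}
We write $S=\{|x_1|<L\}$, and $\|\cdot\|_{(k)}$ for the norm of $L^2\big(\R;H^k(\T^{d-1})\big)$.

\begin{lemma}\label{l:modes}
Let $\eta$ be a trapped mode of $\rho\in\mc D$, with frequency $\omega\leq R$.
\begin{enumerate}[(a)]
\item The field $\eta$ is smooth and $\zeta=0$ outside $S$. The field $\eta$ and its derivatives are $O(e^{-2\pi|x_1|})$.
\item For $k\geq1$, one has $\|\nabla\eta\|_{(k-1)}\leq C\|\eta\|_{L^2}$ and $\omega\geq1/C$, where $C$ depends only on
$d,k,L,R$ and $\|\rho\|_{C^k}$.
\item The component $\eta_1$ does not vanish identically in $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
We view \eqref{eq:ode} as an equation for $\zeta\in L^2\big(\R;H^{-1}(\T^{d-1})\big)$. Outside $S$ it is a harmonic
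oscillator, which has no non-zero square integrable solution. So $\zeta$ vanishes there, and its Cauchy data at
$x_1=\pm L$ are zero. Solving the Cauchy problem from $x_1=-L$, and using $\Div\eta=0$, we get successively for
$j=0,1,\dots$
\begin{equation}\label{eq:gain}
\|\nabla\eta\|_{(j)}\lesssim\|\zeta\|_{(j)}\leq C\big(R,\|\rho\|_{C^{j+1}}\big)\,\omega^2\,\|\eta\|_{(j)}\,.
\end{equation}
This gives regularity in $x'$, and \eqref{eq:trap} then gives regularity in $x_1$.

Outside $S$, the field $\eta$ is harmonic and $\pa_1\langle\eta\rangle=0$. So $\langle\eta\rangle=0$ there, and expanding in
Fourier series in $x'$ shows that
\begin{equation}\label{eq:tail}
\|\eta(x_1)\|_{L^2(\T^{d-1})}\leq e^{-2\pi(|x_1|-L)}\,\|\eta(\pm L)\|_{L^2(\T^{d-1})}\qquad\text{for }\pm x_1\geq L\,,
\end{equation}
and similarly for derivatives. As $\langle\eta\rangle$ is supported in $[-L,L]$, we have
$\|\eta\|_{L^2}\lesssim\|\nabla\eta\|_{L^2}$. Then \eqref{eq:gain} with $j=0$ bounds $\omega$ from below. This proves (a)
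and (b).

If $\eta_1=0$ in $S$, then $\eta_1\equiv0$ by \eqref{eq:tail}, which holds for each component. Write \eqref{eq:trap} as
$\pa_1^2\eta+\omega^2\rho\eta=\nabla q$, with $\nabla q\in L^2$. The first component gives $\pa_1q=0$, hence $\nabla q=0$.
On each line, $\eta$ is then a decaying solution of $\pa_1^2\eta+\omega^2\rho\eta=0$, so $\eta=0$.
\end{proof}

Item (b) and inequality \eqref{eq:tail} imply the following compactness property.

\begin{cor}\label{c:compact}
Let $\rho_n,\rho\in\mc D$, with $\rho_n\to\rho$ in $C^1$. Let $\eta^n$ be a trapped mode of $\rho_n$, with
$\|\eta^n\|_{L^2}=1$ and frequency $\omega_n\leq R$. Along a subsequence, $\omega_n\to\omega\in\,]0,R]$, and $\eta^n$
converges in $L^2$ to a trapped mode of $\rho$ with frequency $\omega$.
\end{cor}

\subsection{Monotone and generic densities}

\begin{proof}[Proof of Theorem \ref{th:modes}, (i)]
Testing \eqref{eq:trap} against the divergence-free field $\pa_1\eta$ gives $\int\pa_1\rho\,|\eta|^2=0$. By assumption,
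$|\nabla\rho|\,|\eta|\equiv0$. So the right-hand side of \eqref{eq:ode} vanishes, whence $\zeta=0$ and $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:modes}, (ii)]
Let $\mc G_R$ be the set of densities without trapped modes of frequency at most $R$. It is open by Corollary
\ref{c:compact}. As $\mc D$ is a Baire space, it suffices to show that $\mc G_R$ is dense. Fix $\rho\in\mc D$.

We call $v$ a \emph{test solution} for $(\rho,\omega)$ if $\pa_1^2v+\omega^2\rho v=0$, with Cauchy data at $x_1=-L$
independent of $x'$. Multiplying \eqref{eq:ode} by $v$, we see that every trapped mode of frequency $\omega$ satisfies
\begin{equation}\label{eq:orth}
\int_{-L}^Lv\,\big(\pa_2\rho\;\eta_1-\pa_1\rho\;\eta_2\big)\dd x_1=0\qquad\text{for all }x'\,.
\end{equation}
We will violate this identity by adding to $\rho$ a small transverse oscillation.

We first choose its envelope. We claim that there is $m\in C^\infty_c(S)$ such that, for every trapped mode $\eta$ of
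$\rho$ with frequency $\omega\leq R$,
\begin{equation}\label{eq:m}
\int_{-L}^Lm\,v\,\eta_1\dd x_1\neq0\qquad\text{for some $x'$ and some test solution $v$ for $(\rho,\omega)$.}
\end{equation}
Modes with distinct frequencies are orthogonal in $L^2(\rho\dd x)$. By Corollary \ref{c:compact}, there are only
finitely many frequencies $\omega_j\leq R$, and the corresponding spaces of modes $X_j$ are finite-dimensional. By
Lemma \ref{l:modes}(c), we can find finitely many points $y^i\in S$ such that $\eta\mapsto\big(\eta_1(y^i)\big)_i$ is
injective on each $X_j$. This property is stable under small displacements, so we may assume that the points lie on
distinct lines $\{x'=\text{const}\}$. Choose test solutions $v^{ij}$ for $(\rho,\omega_j)$ with $v^{ij}(y^i)=1$. Choose $m$
whose restriction to the $i$-th line is an approximate Dirac mass at $y^i$. On $X_j$, the integrals of
$m\,v^{ij}\eta_1$ over these lines then define a linear map close to the injective one above. This proves the claim.

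Now fix $k\geq2$ and $\kappa>0$, and set
\[
\rho_n=\rho+\kappa\,n^{-k}\,m(x)\sin(2\pi nx_2)\,.
\]
For large $n$ we have $\rho_n\in\mc D$. Also $\rho_n\to\rho$ in $C^1$, and $\|\rho_n-\rho\|_{C^k}\leq C(k,m)\,\kappa$. Since $k$
and $\kappa$ are arbitrary, density will follow if we show that $\rho_n\in\mc G_R$ for some large $n$.

Suppose not. Take normalised modes $\eta^n$ of $\rho_n$, with $\eta^n\to\eta$ and $\omega_n\to\omega$ as in Corollary
\ref{c:compact}. Let $v$ be any test solution for $(\rho,\omega)$, and $v_n$ the test solution for $(\rho_n,\omega_n)$ with
the same Cauchy data. On $S$, the functions $v_n$ converge uniformly to $v$, and their derivatives in $x'$ up to order
$k$ are bounded. By Lemma \ref{l:modes}(b), $\|\eta^n\|_{(k)}$ is bounded. Therefore
\[
H_n(x')=\int_{-L}^Lv_n\,\big(\pa_2\rho\;\eta^n_1-\pa_1\rho\;\eta^n_2\big)\dd x_1
\]
is bounded in $H^k(\T^{d-1})$. Identity \eqref{eq:orth} for $\rho_n$ reads
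\[
H_n+2\pi\kappa\,n^{1-k}\cos(2\pi nx_2)\int_{-L}^Lm\,v_n\,\eta^n_1\dd x_1=O(n^{-k})\qquad\text{in }L^2(\T^{d-1})\,.
\]
Multiply by $n^{k-1}\chi(x')\cos(2\pi nx_2)$, with $\chi$ smooth, and integrate. The contribution of $H_n$ is
$O(1/n)$, since the Fourier coefficients of $\chi H_n$ at frequency $n$ are $O(n^{-k})$. In the limit we get
$\int_S\chi\,m\,v\,\eta_1=0$, for all $\chi$ and $v$. This contradicts \eqref{eq:m}.
\end{proof}

\subsection{A trapping density}

\begin{proof}[Proof of Theorem \ref{th:modes}, (iii)]
After a dilation, we may assume that the transverse period is $2\pi$. We write $x$ for $x_1$, and look for
$\rho=\rho(x)$ and a mode of frequency $1$. If
\begin{equation}\label{eq:sys}
y_1'=y_2\,,\qquad y_2'=y_3\,,\qquad y_3'=y_4+(1-\rho)\,y_2\,,\qquad y_4'=\rho\,y_1\,,
\end{equation}
then $\eta=(y_1\cos x_2,\,-y_2\sin x_2,\,0,\dots,0)$ is divergence-free, and
$\pa_1^2\eta+\rho\eta=\nabla\big((y_2+y_4)\cos x_2\big)$. Suppose that $\rho$ equals a constant $\rho_-$ for $x\leq-1$,
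and consider the solution equal to $e^x(1,1,1,\rho_-)$ there. It is enough to arrange that
$y_1(x_*)=y_3(x_*)=0$ at a point $x_*>0$ near which $\rho$ is constant. Indeed, we then replace $\rho$ on
$[x_*,+\infty[$ by its reflection about $x_*$. The solution has $y_1,y_3$ odd and $y_2,y_4$ even about $x_*$, so it
decays at both ends.

Consider first the degenerate case $\rho_-=0$ and $\rho=\mu\,\delta_0$, where $\mu=2/(\log2-\frac12)>4$. For $x>0$,
\[
y_1=e^x-\mu\,(x-1+e^{-x})\,,\qquad y_2=e^x-\mu\,(1-e^{-x})\,,\qquad y_3=e^x-\mu\,e^{-x}\,.
\]
At $x_0=\log2$, we find $y_1=0$ and $y_2=y_3=z$, where $z=2-\mu/2<0$.

Add a second mass $\nu\in[0,2]$ at $x_0-\tau$, with $\tau>0$ small. On the interval
$U=[x_0-\tau/2,\,x_0+\tau/2]$, we now have
\[
y_1=z\,(x-x_0)+O(\tau^2)\,,\qquad y_2=z+O(\tau)\,,\qquad y_3=(1-\nu)\,z+O(\tau)\,.
\]
Fix $\tau$ small. Then $y_2<0$ on $U$, the function $y_1$ has opposite signs at the ends of $U$, and $y_3$ is negative
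on $U$ for $\nu=0$ and positive on $U$ for $\nu=2$.

These strict inequalities persist if we replace the two masses by narrow smooth bumps and add a small constant
$\rho_->0$. Indeed, $\rho$ multiplies only $y_1$ and $y_2$ in \eqref{eq:sys}, and these components remain uniformly
Lipschitz. So the solutions converge uniformly on $U$, and uniformly in $\nu$, as the width of the bumps and $\rho_-$
tend to $0$. For the smooth density, $y_1$ therefore has a unique zero $x_*(\nu)$ in $U$, which depends continuously on
$\nu$, and $\rho=\rho_-$ on $U$. The intermediate value theorem provides $\nu$ such that $y_3\big(x_*(\nu)\big)=0$.
\end{proof}


\appendix
\section{Appendix -- Functional analytic toolbox}

\subsection{Products and divergence-free cut-offs}

On $\Omega$ and on $\Sigma$, the Sobolev embeddings give
\begin{equation}\label{eq:prod}
\|fg\|_{L^2}\lesssim\|f\|_{H^m}\|g\|_{H^{m'}}\qquad\text{if }m,m'\geq0\text{ and }m+m'>d/2\,.
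\end{equation}
Since $s-1>d/2$, multiplication by an $H^{s-1}$ function is bounded on $H^m$ for integers $0\leq m\leq s-1$, and
\begin{equation}\label{eq:comm}
\big\|[\pa^k,f]g\big\|_{L^2}\lesssim\|\nabla f\|_{H^{s-1}}\|g\|_{H^{|k|-1}}\qquad\text{for }1\leq|k|\leq s\,.
\end{equation}

Given $R>0$, let $\chi_\pm(x_1)$ be smooth, equal to $0$ for $\pm x_1\leq R$ and to $1$ for $\pm x_1\geq R+1$. If
$v\in L^2$ is divergence-free, then $\langle v_1\rangle=0$, and we can define
\begin{equation}\label{eq:cut}
\mc C_\pm v=\chi_\pm v-\nabla_{x'}\Delta_{x'}^{-1}\big(\chi_\pm'\,v_1\big)\,.
\end{equation}
This field is divergence-free. It vanishes for $\pm x_1\leq R$ and equals $v$ for $\pm x_1\geq R+1$. On the transition
slab, its $H^m$ norm is bounded by a constant times that of $v$.

\subsection{Local decay}

We use the following form of the RAGE theorem, see Theorem XI.115 in \cite{RS}.

\begin{thm}\label{th:rage}
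Let $\mc A$ be a skew-adjoint operator on a Hilbert space $\mc H$, with no eigenvalue. Let $\mc K$ be a compact operator
from $\mc H$ to a Hilbert space. Then, for every $W\in\mc H$,
\[
\frac1T\int_0^T\big\|\mc Ke^{\tau\mc A}W\big\|^2\dd\tau\longrightarrow0\qquad\text{as }T\to+\infty\,.
\]
\end{thm}

These averages are equicontinuous with respect to $W$, so the convergence is uniform on compact subsets of $\mc H$.

\subsection{Local well-posedness}

The next statement is classical, see \cite{ZF} for the whole space. We recall why the proof applies to $\Omega$.

\begin{prop}\label{p:local}
Let $\brho\in\mc D$ and $(\rho_0-\brho,u_0,b_0)\in H^s$, with $\inf\rho_0>0$ and $\Div u_0=\Div b_0=0$. Then
\eqref{eq:MHD} has a unique maximal solution such that $(\rho-\brho,u,b)\in C^0([0,T^*[\,;H^s)$ and
$\nabla p\in C^0([0,T^*[\,;H^{s-1})$. If $T^*<+\infty$, the $H^s$ norm of $(\rho-\brho,u,b)$ is unbounded.
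\end{prop}

\begin{proof}
Use the Friedrichs scheme: the equations for $u$ and $b$ are projected onto divergence-free fields with Fourier support
in a large ball, and $\rho$ is transported by $u$. The projector commutes with derivatives, and the pressure disappears.
Testing the differentiated momentum equation against $\pa^k\pa_tu$, and using \eqref{eq:comm}, we bound
$\|\pa_tu\|_{H^{s-1}}$ by induction on $|k|\leq s-1$, in terms of $\inf\rho_0$ and the $H^s$ norms. This controls the
commutator $[\pa^k,\rho]\pa_tu$ for $|k|\leq s$. The usual estimate for $\int\rho|\pa^ku|^2+|\pa^kb|^2$ and the transport
estimate for $\rho-\brho$ then close, on a time interval which depends only on $\brho$, $\inf\rho_0$ and the $H^s$ norm of
the datum. Convergence and uniqueness follow from $L^2$ estimates on differences. Continuity in time follows from the
energy inequality and reversibility.
\end{proof}


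\end{document}
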